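# Two stories on Mori's $q$-phase transitions: their classification and a Griffiths singularity at the onset of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** First, we locate the singularities of Mori's free energy for the Feigenbaum attractor along an arbitrary sequence of observation times. Only the Tsallis index $q$ and its conjugate $2-q$ can occur. The jump of the Lyapunov function at $q$ is proportional to the share of binary digits of the time that lie in long runs of ones. Secondly, we prove that along a set of times of density one the free energy converges to a universal function. At $q$ this function is infinitely differentiable but not analytic, and we determine the growth of its even derivatives up to a constant factor. At typical times the first-order transition at $q$ is thus replaced by a Griffiths singularity.

## 1. Introduction

On the Feigenbaum attractor the Lyapunov exponent vanishes (see [1] for a general theorem), while the sensitivity to initial conditions $\xi_t$ fluctuates between powers of $t$. Anania and Politi [2] and Mori and coworkers [3,4] described these fluctuations by a free energy, and a "$q$-phase transition" was detected numerically. Robledo, Baldovin and Mayoral [5,6] tied this transition to the Tsallis index $q$. From orbits observed at times such as $t=2^n-1$ they obtained a pair of first-order transitions, at $q$ and $Q=2-q$. They also proposed an infinite family of further pairs, one for each discontinuity of Feigenbaum's scaling function. Grassberger [7] objected that a formula valid only at special times is not a scaling law. The reply [8] and the review [9] maintain the picture of [5,6].

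Several questions remain. Does Mori's free energy exist when the times are not specially chosen? Which of the proposed indexes are singular points of it? What is the order of the transition? We know of no rigorous answer to any of them.

The answers come from an analogy with disordered systems. The binary digits of $t$ act as quenched disorder in a chain of length $\log_2t$, and long runs of ones are its rare regions. Zeros of the partition function produced by rare regions are the mechanism of Griffiths singularities [10], studied for the dilute Ising chain in [11] and for related models in [12,13].

We prove the following.

i) Along any sequence of times the free energy can be singular only at $q$ and $Q$, and the jump of its slope at $q$ is given by an exact formula (Theorem 1). The spectrum of [5] appears as an extreme case. The further indexes do not appear.

ii) Along a set of times of density one, with no averaging over time, the free energy has a universal limit. Its transition at $q$ is of infinite order (Theorem 2).

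Both results concern the average over the natural invariant measure. They do not contradict power laws along selected orbits, and we do not treat the noisy dynamics also discussed in [5].

## 2. Mori's $q$-phase transitions at arbitrary times

Let $f(x)=1-\mu_c|x|^z$ be the logistic map at the accumulation of period doublings. We use three properties.

(P1) There is an even unimodal solution of $g(x)=-\alpha g(g(x/\alpha))$ on $[-1,1]$, with $g(0)=1$ and $\alpha>1$. It is an analytic function of $|x|^z$ with negative derivative.

(P2) The attractor of $g$ is the image of the dyadic integers $\mathbb Z_2$ under a homeomorphism $\omega\mapsto x(\omega)$, with $x(0)=1$ and $g(x(\omega))=x(\omega+1)$. For some $\theta<1$, $|x(\omega)-x(\omega')|\le C\theta^m$ whenever $\omega\equiv\omega'\bmod 2^m$.

(P3) A $C^1$ diffeomorphism conjugates $f$ and $g$ on their attractors.

For $z=2$ these are theorems; see [14], [15, Ch. VI] and [16], respectively. For other $z>1$ our results hold for every map with these properties.

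The unique invariant probability $\nu$ on the attractor corresponds to independent fair digits of $\omega$. Put

$$\kappa=(z-1)\ln\alpha,\qquad \beta_c=\frac{\ln2}{\kappa}=1-q,$$

so that $q=0.2445\ldots$ for $z=2$. With $\xi_t=|(f^t)'|$, define

$$Z_t(\beta)=\int\xi_t^{\,\beta}\,d\nu,\qquad F_t(\beta)=\frac{\ln Z_t(\beta)}{\ln t}.\tag{1}$$

Mori's running index is $\mathsf q=1-\beta$, so $\beta_c$ and $-\beta_c$ correspond to $q$ and $Q$. If $F_t\to F$, his free energy is $-F$, the Lyapunov function is $F'$, and the spectrum is $\psi(\lambda)=\sup_\beta[\beta\lambda-F(\beta)]$.

Write the $n$ binary digits of $t$, least significant first, as

$$0^{a_0}1^{b_1}0^{a_1}1^{b_2}\cdots0^{a_{N-1}}1^{b_N}.$$

**Theorem 1.**

*(a) $Z_t(\beta)=\infty$ for $\beta\le-\beta_c$ and all $t\ge1$. Every sequence $t\to\infty$ has a subsequence along which $F_t$ converges locally uniformly on $(-\beta_c,\infty)$. Each limit $F$ is convex and Lipschitz on this interval.*

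*(b) Each limit is real analytic on $(-\beta_c,\beta_c)$ and on $(\beta_c,\infty)$.*

*(c) Along a sequence with $F_t\to F$,*

$$F'(\beta_c+)-F'(\beta_c-)=\frac{\rho}{1-q},\qquad \rho=\lim_{L\to\infty}\limsup_{t}\frac1n\sum_{j:\,b_j>L}b_j.\tag{2}$$

*If the $b_j$ stay bounded, $F$ is analytic at $\beta_c$ too.*

By (a), $\psi$ always contains a half-line of slope $1-Q$. This is the slope $-0.7555\ldots$ proposed in [2,3]. By (c), $\psi$ contains a segment of slope $1-q$ exactly when $\rho>0$.

In the proofs, $\asymp$ denotes equality up to bounded positive factors. Constants never depend on $t$ or on the run lengths, and they are locally uniform in $\beta$. By (P3) and the chain rule, replacing $f$ by $g$ changes $\xi_t$ by a bounded factor. We therefore work with $g$ and regard $\xi_t$ as a function of $\omega$.

*Digit formula.* Let $S$ delete the lowest digit, and write $e\omega=e+2\omega$ for a digit $e$. Give $\mathbb Z_2$ the metric $\theta^m$, where $m$ is the number of common initial digits. Define

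$$\chi(\omega)=\ln|g'(x(\omega))|\ \text{ for even }\omega,\qquad \chi(\omega)=0\ \text{ for odd }\omega.$$

This is a form of the scaling function used in the thermodynamic description of the attractor [17,18]. It is Lipschitz, because the critical point $x(-1)$ has an odd address.

From $g^2(-x/\alpha)=-g(x)/\alpha$ we get $x(2\omega+1)=-x(\omega)/\alpha$ and $(g^2)'(-x/\alpha)=g'(x)$. Letting $x\to0$ gives $|g'(1)|=\alpha^{z-1}$, that is, $\chi(0)-\chi(-1)=\kappa$. The same relations give $\xi_1(2\omega+1)\,\xi_1(2\omega+2)=\xi_1(\omega)$. Hence

$$\xi_t(\omega)=e^{\chi(\omega)-\chi(\omega+t)}\,\xi_{t'}(S\omega),\qquad t'=S(\omega+t)-S\omega.\tag{3}$$

For $t=1$ this is checked separately on even and odd $\omega$, and the chain rule gives the general case.

If $\omega$ begins with exactly $j$ ones, iterating (3) gives $\ln\xi_1=-\kappa j+O(1)$. This event has probability $2^{-j-1}$, so

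$$\int\xi_1^{\,\beta}\,d\omega<\infty\iff\beta>-\beta_c.\tag{4}$$

If $\chi$ depended on one digit only, $\ln\xi_t$ would be a multiple of the change in the binary digit sum when $t$ is added. That problem has been studied with products of $2\times2$ matrices, notably for central limit theorems [19,20]. The operators below extend those matrices to the true function $\chi$.

*Transfer operators.* Let $\mathcal B$ be the space of complex Lipschitz functions $u(c,\omega,\omega')$ on $\{0,1\}\times\mathbb Z_2^2$, normed by the supremum plus the Lipschitz constant. The variable $c$ is the carry, and we call its two values *sheets*. For a digit $\tau$ put

$$(\mathcal L_\tau u)(c',\omega,\omega')=\frac12\sum_{e+\tau+c=e'+2c'}e^{\beta[\chi(e\omega)-\chi(e'\omega')]}\,u(c,e\omega,e'\omega'),$$

where $c,e,e'$ range over $\{0,1\}$. For a word $W=t_0\cdots t_{n-1}$ representing $t$, possibly padded with zeros at the top, let $\mathcal L_W=\mathcal L_{t_{n-1}}\cdots\mathcal L_{t_0}$. Applying (3) $n$ times gives

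$$Z_t(\beta)=\sum_{c=0,1}\int(\mathcal L_W\mathbf 1_{\{c=0\}})(c,\omega,\omega+c)\,\xi_c(\omega)^\beta\,d\omega,\qquad \xi_0=1.\tag{5}$$

The involution $J$ induced by $(c,\omega,\omega')\mapsto(1-c,\omega',\omega)$ satisfies

$$\mathcal L_0(\beta)=J\mathcal L_1(-\beta)J.\tag{6}$$

*Runs of equal digits.* Set

$$\zeta=\kappa(\beta-\beta_c),\qquad w=e^\zeta=\tfrac12e^{\kappa\beta},\qquad s_b=1+w+\dots+w^{b-1}.$$

The operator $\mathcal L_1$ is triangular in the carry. Call its entries $H$ ($0\to0$), $K$ ($0\to1$) and $D$ ($1\to1$).

**Lemma 1.** *In operator norm, uniformly for $\beta$ in compact subsets of $\mathbb C$,*

$$H^j=w^j\big(P+O(\theta^j)\big),\qquad D^j=P'+O(\theta^{j/2}),$$

*with $P,P'$ holomorphic in $\beta$. For real $\beta$ we have $H^j1\asymp w^j$, $D^j1\asymp1$ and $K1\asymp1$.*

*Proof.* By definition,

$$H^jv=w^j\exp\Big(\beta\sum_{k=1}^j[\chi(0^k\omega)-\chi(1^k\omega')-\kappa]\Big)\,v(0^j\omega,1^j\omega').$$

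The $k$-th bracket has norm $O(\theta^k)$, and the last factor is $v(0,-1)+O(\theta^j\|v\|)$ in norm. This proves the claims about $H$.

With independent fair digits $e_k$,

$$D^jv=\mathbb E\big[h_j\,v(e_j\cdots e_1\omega,\,e_j\cdots e_1\omega')\big],\qquad h_j=\exp\Big(\beta\sum_{k=1}^j[\chi(e_k\cdots e_1\omega)-\chi(e_k\cdots e_1\omega')]\Big).$$

Again the $k$-th bracket has norm $O(\theta^k)$. Let $m=\lceil j/2\rceil$. Replace $h_j$ by $h_m$, and replace the factor $v$ by $v(\eta,\eta)$, where $\eta$ has the digits $e_j\cdots e_{m+1}$ followed by zeros. The error is $O(\theta^{j/2}\|v\|)$, and the two new factors are independent. The claims about $D$ follow, with $P'v=(\mathbb Eh_\infty)\int v(\eta,\eta)\,d\eta$. The claim about $K$ is immediate. ∎

The entries of $\mathcal L_1^m$ are $H^m$, $\sum_{i+j=m-1}D^iKH^j$ and $D^m$. By (6), the analogue of $w$ for $\mathcal L_0$ is $e^{-\kappa\beta}/2$, which has modulus below one when $\operatorname{Re}\beta>-\beta_c$. In that half-plane, therefore,

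$$\|\mathcal L_1^{b-1}\|\le C\sum_{j<b}|w|^j,\qquad\|\mathcal L_0^a\|\le C.\tag{7}$$

Now let $\beta>-\beta_c$ be real. Let $\mathcal C_A$ be the cone of functions $u\ge0$ with $u(p)\le e^{A\,d(p,\tilde p)}u(\tilde p)$ whenever $p$ and $\tilde p$ lie on the same sheet. Both $\mathcal L_\tau$ map $\mathcal C_A$ into $\mathcal C_{A'}$, where $A'=\theta(A+2|\beta|\operatorname{Lip}\chi)$. Fix $A$ so large that $A'<A$.

A function $u\in\mathcal C_A$ is comparable on sheet $c$ to its supremum $|u|_c$ there. Lemma 1 and (6) then give

$$\sup\mathcal L_1^{b-1}u\asymp s_b|u|_0+|u|_1,\qquad \sup\mathcal L_0^au\asymp\sup u,\qquad \mathcal L_1\mathcal L_0^au\asymp\sup u\quad(a\ge1).\tag{8}$$

The last relation holds at every point. Indeed, $\mathcal L_0^au\asymp\sup u$ on sheet $0$, and $\mathcal L_1$ sends sheet $0$ to both sheets.

Define the normalized blocks

$$M_{a,b}=s_b^{-1}\mathcal L_1\mathcal L_0^a\mathcal L_1^{b-1}\qquad(a,b\ge1),$$

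and put $\pi(u)=u(0,0,0)$ and $Y_W=\ln\sup\mathcal L_W\mathbf 1$. For every $a_0\ge0$, the operator $\mathcal L_1\mathcal L_0^{a_0}$ sends both $\mathbf 1$ and $\mathbf 1_{\{c=0\}}$ to functions comparable to $\mathbf 1$. Combining (4), (5) and (8), we obtain

$$\ln Z_t=Y_W+O(1)=\sum_{j=1}^N\ln s_{b_j}+\ln\pi(M_{a_N,b_N}\cdots M_{a_1,b_1}\mathbf 1)+O(1),\tag{9}$$

for any choice of $a_N\ge1$.

*Stability of the product.* The next lemma uses Birkhoff's contraction theorem [21], in the manner of Ruelle's proof of analyticity for products of positive matrices [22]. That theorem says that a linear map sending a cone into a subset of Hilbert diameter $\Delta<\infty$ contracts the Hilbert projective metric by the factor $\tanh(\Delta/4)$.

**Lemma 2.** *Fix a real $\beta_0>-\beta_c$. Call an operator admissible if its distance to some $M_{a,b}(\beta_0)$ is less than $\varepsilon$. For small $\varepsilon$ there are $C$ and $\vartheta<1$ with the following property. For all $N$ and all admissible $M_1,\dots,M_N$,*

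$$\pi(M_N\cdots M_1\mathbf 1)=e^{\Phi},$$

*where $\Phi$ is holomorphic in the $M_j$ and real for real operators, and*

*(i) $|\Phi|\le CN$;*

*(ii) replacing $M_j$ by another admissible operator changes $\Phi$ by at most $C$;*

*(iii) the change in (ii) is itself altered by at most $C\vartheta^{|i-j|}$ when $M_i$, $i\ne j$, is replaced by another admissible operator.*

*Proof.* By (8), every $M_{a,b}(\beta_0)$ maps $\mathcal C_A\setminus\{0\}$ to positive multiples of the bounded convex set

$$\mathcal K=\{u\in\mathcal C_{A'}:\ \max u\le C_1\min u,\ \pi(u)=1\},$$

for a fixed $C_1$. Moreover $\pi(M_{a,b}u)\asymp1$ on $\mathcal K$.

Since $A'<A$, a fixed real neighborhood of $\mathcal K$ lies in $\mathcal C_A$. So $\mathcal K$ has finite Hilbert diameter, and near $\mathcal K$ the Hilbert distance is at most a constant times the norm distance. Conversely, $\|v\|\le C\sup v$ on $\mathcal C_A$. If two elements of $\mathcal K$ are at Hilbert distance $\Delta$, their norm distance is therefore at most $C(e^\Delta-1)$.

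Consider the maps

$$\Psi(u)=\frac{M_r\cdots M_1u}{\pi(M_r\cdots M_1u)}.$$

By Birkhoff's theorem we can fix $r$ so that $\|D\Psi\|\le1/4$ on $\mathcal K$ for all unperturbed blocks. By (7), the maps made of at most $r$ blocks are holomorphic and bounded, jointly in $u$ and the operators, on a fixed neighborhood of the unperturbed data.

Cauchy's estimates give $\|D\Psi\|\le1/2$ on a small complex $\delta$-neighborhood $\mathcal K_\delta$ of $\mathcal K$, provided $\varepsilon$ is small. They also show that perturbing the operators moves $\Psi(u)$ by $O(\varepsilon)$. For $\varepsilon\ll\delta$, every admissible $\Psi$ is thus a $\frac12$-contraction of the convex set $\mathcal K_\delta$ into itself.

Put $u_0=\mathbf 1$ and $u_m=M_mu_{m-1}/\pi(M_mu_{m-1})$. All $u_m$ stay within $O(\delta)$ of $\mathcal K$. The principal logarithms $R_m=\ln\pi(M_mu_{m-1})$ are therefore holomorphic and bounded. Take $\Phi=\sum_mR_m$, which gives (i).

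Replacing $M_i$ leaves $R_m$ unchanged for $m<i$. By the contraction, it changes $R_m$ by $O(\vartheta^{m-i})$ for $m\ge i$. Summing over $m$ gives (ii). The mixed difference in (iii) involves only $m\ge\max(i,j)$, and summing over these $m$ gives (iii). ∎

From now on we write $\Xi=\sum_j\ln s_{b_j}+\Phi$, with $\Phi$ evaluated on the blocks $M_{a_j,b_j}$. Then (9) reads $\ln Z_t=\Xi+O(1)$.

*Blocks near the transition.* Here we take $\beta_0=\beta_c$ and use $\zeta$ as the variable.

**Lemma 3.** *On a fixed disc about $\zeta=0$,*

$$s_bM_{a,b}=s_bU_a+V_{a,b},\tag{10}$$

*where $U_a$ and $V_{a,b}$ are holomorphic, uniformly bounded, and real for real $\zeta$. There are $r_1>0$ and $C_0$, with $C_0r_1\le\varepsilon/2$, such that*

$$\|M_{a,b}(\zeta)-M_{a,b}(0)\|\le C_0|\zeta|\qquad\text{if }|\zeta|\le r_1,\quad b\,|\operatorname{Im}\zeta|\le5.\tag{11}$$

*Proof.* Let $\theta^{1/4}\le|w|\le\theta^{-1/4}$ and $m=b-1$. Lemma 1 gives $H^m=w^mP+O(1)$, $D^m=O(1)$ and

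$$\sum_{i+j=m-1}D^iKH^j=s_mP'KP+w^{m-1}\sum_{i\ge0}w^{-i}(D^i-P')KP+O(1).$$

Since $ws_m=s_b-1$ and $w^b=1+(w-1)s_b$, we get $\mathcal L_1^{b-1}=s_bU+O(1)$, with $U$ holomorphic and independent of $b$. Multiplying by $\mathcal L_1\mathcal L_0^a$ and using (7) proves (10).

The function $p(y)=y/(e^y-1)$ has a bounded derivative on the strip $|\operatorname{Im}y|\le5$, because $5<2\pi$. Hence, in the stated region,

$$\frac1{s_b}=\frac{p(b\zeta)}{b\,p(\zeta)}=\frac1b+O(|\zeta|).$$

Together with Cauchy's estimates for $U_a$ and $V_{a,b}$, this proves (11). ∎

*Proof of Theorem 1.* (a) For the unpadded word the top digit is one, so the term $c=1$ in (5) is present. The divergence then follows from (4).

Each value of $\mathcal L_W\mathbf 1$ is a positive combination of terms $e^{\beta y}$ with $|y|\le Cn$. So $Y_W$ is $Cn$-Lipschitz in $\beta$. Since $F_t$ is convex and $F_t(0)=0$, the remaining claims follow from (9).

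(b) Let $\beta_0>-\beta_c$ with $\beta_0\ne\beta_c$. On a small complex disc about $\beta_0$, $|w|$ stays away from $1$. There $|s_b|\asymp\sum_{j<b}|w|^j$, and $\ln s_b$ is holomorphic and $O(b)$. By (7) the blocks are uniformly bounded, so by Cauchy's estimates they are all admissible on a smaller disc. On that disc the functions $\Xi/\ln t$ are holomorphic and uniformly bounded. Montel's theorem shows that $F$ is analytic at $\beta_0$.

(c) If the $b_j$ are bounded, the same argument works at $\beta_c$, by (11).

For the jump, let $\zeta>0$ be small and put $\Delta_j^\pm=M_{a_j,b_j}(\pm\zeta)-M_{a_j,b_j}(0)$. Apply Cauchy's estimate in $s$ to $\Phi$ evaluated on the operators $M_{a_j,b_j}(0)+s\Delta_j^\pm$, for $|s|<\varepsilon/(C_0\zeta)$. By Lemma 2(i),

$$\Phi(\pm\zeta)=\Phi(0)+\sum_j\partial_j\Phi\cdot\Delta_j^\pm+O(N\zeta^2).$$

By Lemma 2(ii), $\|\partial_j\Phi\|\le C$. Also $\|\Delta_j^++\Delta_j^-\|\le Cb_j\zeta^2$. For $\zeta\le r_1/(2b_j)$ this follows from (11) and Cauchy's estimate on the disc of radius $r_1/b_j$. For larger $\zeta$ it follows from (11) directly. Since $\sum_j b_j\le n$,

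$$\Xi(\zeta)+\Xi(-\zeta)-2\,\Xi(0)=\sum_jd_{b_j}(\zeta)+O(n\zeta^2),\qquad d_b(\zeta)=2\ln\frac{\sinh(b\zeta/2)}{b\sinh(\zeta/2)}.$$

We have $0\le d_b\le\min(b\zeta,b^2\zeta^2)$, and $d_b/b\to\zeta$ as $b\to\infty$. Let $\rho_L$ be the upper limit in (2). With $h=\zeta/\kappa$ we obtain, for every $L$,

$$\rho\zeta-C\zeta^2\le\ln2\,\big[F(\beta_c+h)+F(\beta_c-h)-2F(\beta_c)\big]\le\rho_L\zeta+(L+C)\zeta^2.$$

Divide by $h\ln2$, let $h\to0$, and then let $L\to\infty$. This proves (2). ∎

*The conjugate pair and the infinite family.* Suppose $N=o(n)$ and the fraction of ones tends to $\rho$. Then (9) and Lemma 2(i) give

$$F(\beta)=\rho\,\max\big(0,\ \beta/\beta_c-1\big).$$

So every $\rho\in[0,1]$ occurs. For $t=2^n-1$ we find $\psi=(1-q)\lambda$ on $[0,1/(1-q)]$ and $\psi=(1-Q)\lambda$ for $\lambda<0$. This is the spectrum of [5], except that the negative branch has no lower end, because orbits pass arbitrarily close to the critical point.

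Restricting the orbits to a fixed region of the attractor produces no further index. Fixing the initial or the final interval of level $m$ amounts to a condition $\omega\equiv r\bmod2^m$, with $0\le r<2^m$. By (3), the restricted partition function is comparable to $Z_{\lfloor(t+r)/2^m\rfloor}$, to which Theorem 1 applies.

## 3. Griffiths singularity at typical times

For a typical time, runs of ones of length $L$ occur with frequency proportional to $2^{-L}$. So $\rho=0$, although the runs are unbounded. Neither the first-order case nor the analytic case of Theorem 1(c) applies.

**Theorem 2.** *There are a function $F_*$, depending only on $g$, and a set of times of natural density one along which $F_t\to F_*$ locally uniformly on $(-\beta_c,\infty)$. The function $F_*$ has the following properties.*

*(a) $F_*(\beta)=F_*(-\beta)$ for $|\beta|<\beta_c$.*

*(b) $F_*$ is infinitely differentiable on $(-\beta_c,\infty)$ and analytic except at $\beta_c$.*

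*(c) For all large even $k$,*

$$(-1)^{k/2+1}F_*^{(k)}(\beta_c)\ \asymp\ \frac{k!\,(k-1)!}{[2\pi(1-q)]^k},\tag{12}$$

*with constants independent of $k$. In particular, the Taylor series at $\beta_c$ has zero radius of convergence.*

Part (a) makes the conjugation $\mathsf q\mapsto2-\mathsf q$ an exact symmetry of the free energy between $q$ and $Q$. It follows that the one-sided derivatives at $-\beta_c$ also obey (12).

*Existence and symmetry.* Let $W$ consist of $n$ independent fair digits. The quantity $Y_W$ is subadditive under concatenation, and $|Y_W|\le Cn$. By Kingman's subadditive ergodic theorem, $Y_W/n$ converges almost surely to a constant $\gamma(\beta)$. Exchanging zeros and ones preserves the law of $W$, so (6) shows that $\gamma$ is even. Put $F_*=\gamma/\ln2$ for $\beta>-\beta_c$.

A uniformly chosen $t<2^n$ has independent fair digits. By (9), for fixed $\beta$ and $\epsilon>0$, the times with $|F_t(\beta)-F_*(\beta)|>\epsilon$ have density zero. A diagonal argument over rational $\beta$ and $\epsilon$ gives one set of density one on which $F_t\to F_*$ at all rational points. Convexity makes the convergence locally uniform. This proves the first assertion and (a). Analyticity away from $\beta_c$ follows from Theorem 1(b).

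In an infinite fair sequence, the lengths $b_1,a_1,b_2,\dots$ are independent, and each takes the value $L$ with probability $2^{-L}$. The first $N$ pairs occupy $(4+o(1))N$ digits, and $|\Xi|\le C\sum_j b_j$. Hence, for small real $\zeta$,

$$G_N(\zeta):=\frac1N\,\mathbb E\,\Xi(\zeta)\ \longrightarrow\ G(\zeta):=4\ln2\;F_*(\beta_c+\zeta/\kappa).\tag{13}$$

All the estimates below are uniform in $N$.

*Expansion in run lengths.* Let $b^{[L]}=b$ if $b\le L$, and $b^{[L]}=1$ otherwise. Start with all $b_j$ replaced by $1$. Restore the true values in order of increasing length, and in order of increasing index among equal lengths.

Accordingly, let $T_{j,L}$ be the change in $\Xi$ when the $j$-th run of ones goes from length $1$ to length $L$, while the other runs have lengths $b_i^{[L]}$ for $i<j$ and $b_i^{[L-1]}$ for $i>j$. This variable is independent of $b_j$. Therefore

$$G_N=G_N^0+\sum_{L\ge2}2^{-L}\,\frac1N\sum_{j=1}^N\mathbb E\,T_{j,L}.\tag{14}$$

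Here $G_N^0$ corresponds to $b_j\equiv1$, and it is holomorphic and bounded on a fixed disc.

By (11) and Lemma 2(ii), $T_{j,L}=\ln s_L+O(1)$ is holomorphic and $O(L)$ on the set $|\zeta|\le r_1$, $L|\operatorname{Im}\zeta|\le5$. Cauchy's estimates give

$$|T_{j,L}^{(k)}(\zeta)|\le k!\,(CL)^{k+1}\qquad\text{for real }|\zeta|\le r_1/2.\tag{15}$$

So each derivative of $G_N$ is bounded uniformly in $N$. By the Arzelà–Ascoli theorem, $G$ is infinitely differentiable and $G_N^{(k)}(0)\to G^{(k)}(0)$. It remains to prove (12). We write $[T]_k$ for the $k$-th Taylor coefficient of $T$ at zero.

*Isolating one long run.* Let $L$ be large. Define $\widetilde T_{j,L}$ in the same way as $T_{j,L}$, but with every other run of length $b_i^{[L/2]}$.

The two configurations differ only where $b_i>L/2$, an event of probability at most $2\cdot2^{-L/2}$. On $|\zeta|\le5/L$ all the blocks involved are admissible. Changing them one at a time and using Lemma 2(iii) gives

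$$|T_{j,L}-\widetilde T_{j,L}|\le C\sum_{i\ne j}\vartheta^{|i-j|}\,\mathbf 1_{\{b_i>L/2\}}.$$

Hence

$$\mathbb E\,\big|[T_{j,L}-\widetilde T_{j,L}]_k\big|\le C\,2^{-L/2}(L/5)^k.\tag{16}$$

In $\widetilde T_{j,L}$ the surrounding blocks $M_i$ satisfy (11) on the larger disc $|\zeta|\le10/L$. On this disc define a linear functional on operators $B$ by

$$\ell_\zeta(B)=\frac{\pi(M_N\cdots M_{j+1}\,B\,M_{j-1}\cdots M_1\mathbf 1)}{\pi(M_N\cdots M_{j+1}\,M_{a_j,1}\,M_{j-1}\cdots M_1\mathbf 1)}.$$

By Lemma 2(ii), $\ell_\zeta$ is bounded on a ball of radius $\varepsilon$, so $\|\ell_\zeta\|\le C$. The same bound holds when each block $M(\zeta)$ in this formula is replaced by $M(0)+s\,(M(\zeta)-M(0))$, with $|s|<\varepsilon/(C_0|\zeta|)$. The Schwarz lemma in $s$ then gives $\|\ell_\zeta-\ell_0\|\le C|\zeta|$.

Lemma 2(ii) also gives $\ell_0(M_{a_j,b}(0))\ge e^{-C}$ for every $b$. Letting $b\to\infty$ in (10), we get $\ell_0(U_{a_j}(0))\ge e^{-C}$.

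Since $\exp\widetilde T_{j,L}=\ell_\zeta(s_LM_{a_j,L})$, Eq. (10) now yields

$$\exp\widetilde T_{j,L}=E(\zeta)\,\big[s_L(\zeta)+X(\zeta)\big],\qquad E=\ell_\zeta(U_{a_j}),\quad X=\ell_\zeta(V_{a_j,L})/E.\tag{17}$$

Both $E$ and $X$ are holomorphic on $|\zeta|\le10/L$, and there

$$E(\zeta)=E(0)+O(|\zeta|),\qquad X(\zeta)=X_0+O(|\zeta|).$$

Here $E(0)\asymp1$, and $X_0$ is a real random variable with $|X_0|\le C$.

*Zeros of a long run.* On the same disc write

$$1-(e^\zeta-1)X(\zeta)=e^{-X_0\zeta+\eta(\zeta)},\qquad\eta(\zeta)=O(|\zeta|^2).$$

With $y=(L+X_0)\zeta-\eta(\zeta)$ we have

$$s_L+X=e^{-X_0\zeta+\eta}\,\frac{y}{e^\zeta-1}\,\frac{e^y-1}{y}.$$

For large $L$ we have $|y|\le11<4\pi$. So the last factor equals $(y-2\pi i)(y+2\pi i)$ times a function with a bounded holomorphic logarithm. The product of the other two factors is $L(1+O(1/L))$.

By Rouché's theorem, $y\mp2\pi i$ has exactly one zero $\zeta_\pm$ in $|\zeta|\le9/L$, and

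$$\zeta_\pm=\pm\frac{2\pi i}{L+X_0}\big(1+O(L^{-2})\big).\tag{18}$$

On this disc $\eta'=O(1/L)$, so $y\mp2\pi i=\mp2\pi i\,(1-\zeta/\zeta_\pm)(1+O(L^{-2}))$. It follows that

$$\widetilde T_{j,L}=\ln L+\ln(1-\zeta/\zeta_+)+\ln(1-\zeta/\zeta_-)+O(1),$$

with a remainder that is holomorphic on $|\zeta|\le9/L$. For $k\ge1$ we conclude that

$$[\widetilde T_{j,L}]_k=-\frac{\zeta_+^{-k}+\zeta_-^{-k}}{k}+O\big((L/9)^k\big).\tag{19}$$

Because $X_0$ is real, the surroundings move the zeros along the imaginary axis, up to the small error in (18). This prevents cancellation between different runs.

*Growth of the derivatives.* Let $k$ be even and large. For $L\ge k^{2/3}$ we have $(1+O(L^{-2}))^k=1+O(k^{-1/3})$. So (18) and (19) give

$$(-1)^{k/2+1}[\widetilde T_{j,L}]_k=\frac2k\Big(\frac{L+X_0}{2\pi}\Big)^k\big(1+O(k^{-1/3})\big)+O\big((L/9)^k\big).\tag{20}$$

Insert (16) and (20) into (14). Comparison with an integral shows that $\sum_{L\ge1}e^{-\sigma L}L^k\asymp k!/\sigma^k$ for each fixed $\sigma>0$. The contributions to $(-1)^{k/2+1}[G_N]_k$ are then as follows.

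- The term $G_N^0$ and the terms with $L<k^{2/3}$ contribute $O(C^kk^{2k/3})$, by (15).
- The errors (16) contribute $O\big(k!\,(7.5\ln2)^{-k}\big)$.
- The last term of (20) contributes $O\big(k!\,(9\ln2)^{-k}\big)$.
- The main terms of (20) are positive, and $L-C\le L+X_0\le L+C$. Their sum is therefore $\asymp(k-1)!\,(2\pi\ln2)^{-k}$.

Since $2\pi<7.5$, the last contribution dominates. Letting $N\to\infty$, we find

$$(-1)^{k/2+1}[G]_k\asymp(k-1)!\,(2\pi\ln2)^{-k}.$$

By (13), $F_*^{(k)}(\beta_c)=k!\,\kappa^k[G]_k/(4\ln2)$, and $\ln2/\kappa=1-q$. This proves (12) and completes the proof of Theorem 2. ∎

## 4. Summary

We expressed Mori's partition function for the Feigenbaum attractor as a product of transfer operators indexed by the binary digits of the time. Along any sequence of times the free energy is infinite for $\mathsf q\ge Q$, and below $Q$ it can fail to be analytic only at $q$. The other indexes proposed in [5,6] are not singular points, even when the orbits are restricted to fixed regions of the attractor.

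The order of the transition at $q$ depends on the time. It is first order exactly when long runs of ones carry a positive share of the digits, and it is absent when the runs are bounded.

For a set of times of density one there is a single universal scaling law, which addresses the objection of [7]. Its free energy is smooth at $q$, but its Taylor series there diverges. The index $q$ therefore remains a distinguished point at typical times, as the location of a Griffiths singularity, and it fixes the growth rate of the derivatives in (12).

## References

[1] E. de Faria and P. Guarino, *Real bounds and Lyapunov exponents*, arXiv:1506.01087.

[2] G. Anania and A. Politi, Europhys. Lett. **7**, 119 (1988).

[3] H. Hata, T. Horita and H. Mori, Prog. Theor. Phys. **82**, 897 (1989).

[4] H. Mori, H. Hata, T. Horita and T. Kobayashi, Prog. Theor. Phys. Suppl. **99**, 1 (1989).

[5] A. Robledo, F. Baldovin and E. Mayoral, *Two stories outside Boltzmann-Gibbs statistics*, arXiv:cond-mat/0502458.

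[6] E. Mayoral and A. Robledo, Phys. Rev. E **72**, 026209 (2005).

[7] P. Grassberger, Phys. Rev. Lett. **95**, 140601 (2005).

[8] A. Robledo, *Incidence of nonextensive thermodynamics in temporal scaling at Feigenbaum points*, arXiv:cond-mat/0606334.

[9] A. Robledo, *Generalized statistical mechanics at the onset of chaos*, arXiv:1312.0716.

[10] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[11] M. Wortis, Phys. Rev. B **10**, 4665 (1974).

[12] F. Comets, G. Giacomin and R. L. Greenblatt, *Continuum limit of random matrix products in statistical mechanics of disordered systems*, arXiv:1712.09373.

[13] G. Giacomin and R. L. Greenblatt, *The zeros of the partition function of the pinning model*, Math. Phys. Anal. Geom. **25** (2022).

[14] O. E. Lanford III, Bull. Amer. Math. Soc. **6**, 427 (1982).

[15] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

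[16] W. de Melo and A. A. Pinto, Commun. Math. Phys. **208**, 91 (1999).

[17] E. B. Vul, Ya. G. Sinai and K. M. Khanin, Russian Math. Surveys **39**(3), 1 (1984).

[18] M. J. Feigenbaum, J. Stat. Phys. **52**, 527 (1988).

[19] J. Emme and P. Hubert, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **19**, 757 (2019).

[20] L. Spiegelhofer and M. Wallner, *The binary digits of n+t*, arXiv:2005.07167.

[21] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

[22] D. Ruelle, Adv. Math. **32**, 68 (1979).
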